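\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wcrit}{\omega_{\mathrm{crit}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{examples}[definition]{Examples}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
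\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Non-analytic and critical growth bounds coincide]{The non-analytic growth bound of a semigroup equals its critical growth bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We show that the non-analytic growth bound of a $C_0$-semigroup on a complex Banach space always coincides with its critical growth bound. This settles a problem of Batty from 2003.

	We locate both bounds in the spectrum of the multiplication operator which the semigroup induces on the bounded vector-valued functions over a time interval away from zero. The resulting criterion of Kato type also yields a domination theorem for positive semigroups.
\end{abstract}

\maketitle

Batty asked in 2003 whether two growth bounds of a $C_0$-semigroup $T$ on a complex Banach space $X$ are always equal; see \cite[Problem~13]{OPSO}.
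The first is the \emph{non-analytic growth bound} $\zeta(T)$ from \cite{BBS, BS}.
It is the infimum of all $\omega \in \bbR$ for which there is an exponentially bounded holomorphic operator-valued function $F$ on a sector around $(0,\infty)$ such that $\sup_{t > 0} e^{-\omega t} \norm{T(t) - F(t)} < \infty$.
The second is the \emph{critical growth bound} from \cite{Blake, NP},
\begin{align*}
	\wcrit(T) := \inf \Big\{ \omega \in \bbR : \ \sup_{t > 0} e^{-\omega t} \delta_T(t) < \infty \Big\},
\end{align*}
where $\delta_T(t) := \limsup_{h \downarrow 0} \norm{T(t+h) - T(t)}$.
The 2024 collection \cite{OPSO} lists the problem as open. It records equality in three cases: on Hilbert spaces, for semigroups with an $L^p$-resolvent for some $p \in (1,\infty)$, and for eventually differentiable semigroups.
We prove that no assumption is needed:

\begin{theorem}
	\label{thm:equality}
	Let $T$ be a $C_0$-semigroup with generator $A$ on a complex Banach space. Then
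	\begin{align*}
		\zeta(T) = \wcrit(T).
	\end{align*}
	More precisely, for every real number $\omega > \wcrit(T)$ there are a polygonal path $\Gamma$ of finite length in the resolvent set of $A$ and a constant $K$ such that
	\begin{align*}
		\norm{ T(t) - \frac{1}{2\pi \iu} \int_\Gamma e^{\lambda t} \Res(\lambda,A) \dd\lambda } \le K e^{\omega t}
		\qquad \text{for all } t \ge 0.
	\end{align*}
\end{theorem}

In particular, $\zeta(T) = -\infty$ for every eventually norm continuous semigroup.

The common value of the two bounds has a spectral description.
By a \emph{time interval} we mean a compact interval $J \subseteq (0,\infty)$ of positive length.
For such $J$, let $\hat T_J$ be the operator on $\ell^\infty(J;X)$ given by $(\hat T_J f)(t) = T(t) f(t)$.

\begin{theorem}
	\label{thm:criterion}
	Let $T$ be a $C_0$-semigroup on a complex Banach space. Each of the following conditions implies the other three.
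	\begin{enumerate}[label=\upshape(\roman*)]
		\item $\zeta(T) < 0$.
		\item $\wcrit(T) < 0$.
		\item There is a time interval $J$ such that $\sigma(\hat T_J) \cap (-\infty,-1] = \emptyset$.
		\item The times $t > 0$ for which $\sigma(T(t))$ contains no circle with centre $0$ and radius at least $1$ form a non-meagre set.
	\end{enumerate}
\end{theorem}

As a consequence, condition~(i) passes from a bounded positive semigroup to every positive semigroup below it (Corollary~\ref{cor:domination}), although $\zeta$ is not monotone (Example~\ref{exa:renewal}).
Condition~(iii) cannot be replaced with a resolvent bound for the generator, nor can ``non-meagre'' be replaced with ``dense'' in~(iv) (Examples~\ref{exas:criterion}).

The idea to use $\hat T_J$ is taken from Gl\"uck \cite{Glueck}.
He restated Kato's criterion \cite{Kato} as follows: $T$ is analytic if and only if, for some $t_0 > 0$, the spectrum of the analogous operator on $\ell^\infty((0,t_0];X)$ omits a point of the unit circle.
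From this he deduced that analyticity of positive semigroups is inherited under domination.
Discrete counterparts for Ritt operators have since been obtained by Borichev, Gomilko and Tomilov \cite{BGT}.
Theorem~\ref{thm:criterion} identifies the property that is detected when the interval is moved away from $0$.

For basic semigroup theory we refer to \cite{EN}, and for Banach lattices to \cite{Schaefer}.
We write $\Res(\lambda,A) := (\lambda - A)^{-1}$, denote the unit circle by $\bbT$, and understand integrals of semigroup operators over time in the strong sense.

Theorem~\ref{thm:equality} is proved after Lemma~\ref{lem:expansion}, and Theorem~\ref{thm:criterion} after Corollary~\ref{cor:generic}.
We first quote the three results that we use.
The first one, \cite[Lemma~4]{Glueck}, translates between uniform bounds and the spectrum of a single operator.

\begin{proposition}[Gl\"uck]
	\label{prop:multiplication}
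	Let $(V_i)_{i \in I}$ be a bounded family of operators on a Banach space $X$, and let $\hat V$ act on $\ell^\infty(I;X)$ by $(\hat V f)(i) = V_i f(i)$.
	Then $\hat V$ is invertible if and only if all $V_i$ are invertible with uniformly bounded inverses.
	In this case $\|V_i^{-1}\| \le \|\hat V^{-1}\|$ for all $i \in I$.
\end{proposition}

The second one is classical \cite{Gelfand}.

\begin{proposition}[Gelfand]
	\label{prop:gelfand}
	An invertible operator $U$ on a complex Banach space with $\sup_{n \in \bbZ} \norm{U^n} < \infty$ and $\sigma(U) = \{1\}$ is the identity.
\end{proposition}

The third one is contained in \cite[Theorem~1.4]{RW}. It is needed only for Corollary~\ref{cor:domination}.

\begin{proposition}[R\"abiger--Wolff]
	\label{prop:rw}
	If $V$ and $W$ are operators on a complex Banach lattice, $0 \le V \le W$, and $W$ is power bounded, then $\sigma(V) \cap \bbT \subseteq \sigma(W)$.
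\end{proposition}

Let us see how far Laplace inversion takes us towards Theorem~\ref{thm:equality}.
After rescaling we have $\wcrit(T) < 0 = \omega$.
Suppose that the resolvent of $A$ is bounded on the part of the closed right half plane that is far from the real axis.
Then the line of integration in the inversion formula can be moved to the imaginary axis, apart from a bounded detour $\Gamma$.
The detour contributes an entire function of $t$; approximants of this kind already occur in \cite{BBS}.

However, the integrals over the two remaining half-lines do not converge absolutely.
On a Hilbert space, Plancherel's theorem makes up for this.
On a Banach space, the resolvent bound only controls sufficiently smooth initial values, and it is too weak to control $\zeta(T)$ (Example~\ref{exas:criterion}\ref{itm:gvw}).

We therefore use the hypothesis twice.
First it produces a gap in the spectrum of $\hat T_J$, and hence the resolvent bound.
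Then it produces a recursive inequality, which extends the estimate for the error term from smooth initial values to all of $X$.
Both steps start from the following condition, which holds for suitable $\tau, \eta > 0$ whenever $\wcrit(T) < 0$:
\begin{align}
	\label{eq:small}
	\norm{T(\tau + h) - T(\tau)} \le \tfrac12 \qquad \text{for all } h \in [0,\eta].
\end{align}
We shall also need the operators $L_t(\lambda) := \int_0^t e^{-\lambda s} T(s) \dd s$.
They are entire functions of $\lambda$, map $X$ into $\dom(A)$, commute with $A$, and satisfy
\begin{align}
	\label{eq:L}
	(\lambda - A) L_t(\lambda) = 1 - e^{-\lambda t} T(t).
\end{align}

\begin{lemma}
	\label{lem:gap}
	Let $T$ be a $C_0$-semigroup with generator $A$ that satisfies~\eqref{eq:small}.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item There is a time interval $J$ such that $\sigma(\hat T_J) \cap (-\infty,-1] = \emptyset$.
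		\item There is $b > 0$ such that $\Res(\,\cdot\,,A)$ exists and is bounded on
		\begin{align*}
			\Omega := \{\lambda \in \bbC : \re \lambda \ge 0, \ \modulus{\im \lambda} \ge b\}.
		\end{align*}
	\end{enumerate}
\end{lemma}

Resolvent bounds as in~(b) are known, see \cite{Blake, MM}; here we derive~(b) from~(a) by Kato's argument.
The use of a polynomial in~(a) is in the spirit of Beurling \cite{Beurling}.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
	(a)
	Choose an integer $m > \tau/\eta$. Then $J := \big[\frac{\tau}{m}, \frac{\tau+\eta}{m+1}\big]$ has positive length.
	For $t \in J$, both $mt$ and $(m+1)t$ lie in $[\tau,\tau+\eta]$, so~\eqref{eq:small} gives
	\begin{align*}
		\big\| \hat T_J^{m+1} - \hat T_J^{m} \big\| \le 1.
	\end{align*}
	Hence every $z \in \sigma(\hat T_J)$ satisfies $\modulus{z}^m \modulus{z-1} \le 1$, which is impossible for $z \le -1$.

	(b)
	By~(a), the operator $1 + r \hat T_J$ is invertible for every $r \in [0,1]$.
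	By compactness of $[0,1]$, the inverses are bounded by a constant $K$.
	Proposition~\ref{prop:multiplication} thus shows that
	\begin{align*}
		\norm{(1 + r T(t))^{-1}} \le K \qquad \text{for all } r \in [0,1] \text{ and } t \in J.
	\end{align*}
	Set $b := 2\pi/\modulus{J}$ and let $\lambda = \alpha + \iu \beta \in \Omega$.
	The interval $\beta J$ has length at least $2\pi$, so there is $t \in J$ with $e^{\iu \beta t} = -1$.
	For this $t$ the right hand side of~\eqref{eq:L} equals $1 + e^{-\alpha t} T(t)$.
	Therefore $\lambda - A$ is bijective, with inverse $L_t(\lambda) (1 + e^{-\alpha t} T(t))^{-1}$.
	The norm of this inverse is at most $K \int_0^{\max J} \norm{T(s)} \dd s$.
\end{proof}

Step~1 of the next proof is the familiar contour shift for smooth initial values, which goes back to Slemrod \cite{Slemrod}.
Step~3 is modelled on the way a quasi-compact operator is split into a small and a regularizing part.
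What allows us to combine them is Step~2: up to a bounded term, the error obeys the semigroup law.

\begin{lemma}
	\label{lem:expansion}
	Let $T$ be a $C_0$-semigroup with generator $A$ that satisfies~\eqref{eq:small}.
	Let $b$ be as in Lemma~\ref{lem:gap}, and let $c > 0$ be larger than the growth bound of $T$.
	Denote by $\Gamma$ the polygonal path with the successive vertices $-\iu b$, $c - \iu b$, $c + \iu b$, $\iu b$.
	Then
	\begin{align*}
		E(t) := T(t) - \frac{1}{2\pi\iu} \int_\Gamma e^{\lambda t} \Res(\lambda,A) \dd\lambda
	\end{align*}
	is bounded in operator norm for $t \in [0,\infty)$.
\end{lemma}

\begin{proof}
	The path $\Gamma$ lies in the resolvent set of $A$ by Lemma~\ref{lem:gap}(b).
	Fix $\mu > c$.
	If an operator-valued function $H$ is holomorphic on $\{\re \lambda < \mu\}$, then
	\begin{align}
		\label{eq:cauchy}
		\sup_{t \ge 0} \norm{\int_\Gamma e^{\lambda t} H(\lambda) \dd\lambda} < \infty,
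	\end{align}
	since Cauchy's theorem lets us replace $\Gamma$ with the segment from $-\iu b$ to $\iu b$.

	\emph{Step 1: $E(t) \Res(\mu,A)^2$ is bounded for $t \ge 0$.}
	For $u \in \bbR$, the residue theorem gives
	\begin{align*}
		\frac{1}{2\pi\iu} \int_{c + \iu\bbR} \frac{e^{-\lambda u}}{(\mu-\lambda)^2} \dd\lambda = \max\{u,0\} \, e^{-\mu u}.
	\end{align*}
	Since $\Res(\lambda,A)$ is the Laplace transform of $T$ on the line $c + \iu\bbR$, Fubini's theorem yields
	\begin{align*}
		\frac{1}{2\pi\iu} \int_{c + \iu\bbR} \frac{e^{\lambda t} \Res(\lambda,A)}{(\mu-\lambda)^2} \dd\lambda
		= \int_t^\infty (s-t) e^{-\mu(s-t)} T(s) \dd s
		= T(t) \Res(\mu,A)^2
	\end{align*}
	for $t \ge 0$.
	The resolvent is bounded on $\Omega$.
	We may therefore deform $c + \iu\bbR$ into the path that consists of the half-line from $-\iu\infty$ to $-\iu b$, the path $\Gamma$, and the half-line from $\iu b$ to $\iu\infty$.
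	On the half-lines we have $\modulus{e^{\lambda t}} = 1$, and $\modulus{\mu - \lambda}^{-2}$ is integrable.
	Hence
	\begin{align*}
		\sup_{t \ge 0} \norm{ T(t) \Res(\mu,A)^2 - \frac{1}{2\pi\iu} \int_\Gamma \frac{e^{\lambda t} \Res(\lambda,A)}{(\mu-\lambda)^2} \dd\lambda } < \infty.
	\end{align*}
	By the resolvent identity,
	\begin{align*}
		\frac{\Res(\lambda,A)}{(\mu-\lambda)^2} - \Res(\lambda,A) \Res(\mu,A)^2
		= \frac{\Res(\mu,A)}{(\mu-\lambda)^2} + \frac{\Res(\mu,A)^2}{\mu-\lambda}.
	\end{align*}
	The right hand side is holomorphic on $\{\re\lambda < \mu\}$, so~\eqref{eq:cauchy} completes this step.

	\emph{Step 2: $E(t+\tau) - E(t) T(\tau)$ is bounded for $t \ge 0$.}
	The semigroup law and~\eqref{eq:L} give
	\begin{align*}
		E(t+\tau) - E(t) T(\tau)
		& = - \frac{1}{2\pi\iu} \int_\Gamma e^{\lambda t} \Res(\lambda,A) \big(e^{\lambda\tau} - T(\tau)\big) \dd\lambda \\
		& = - \frac{1}{2\pi\iu} \int_\Gamma e^{\lambda t} e^{\lambda\tau} L_\tau(\lambda) \dd\lambda.
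	\end{align*}
	As $e^{\lambda\tau} L_\tau(\lambda)$ is entire in $\lambda$, we can again apply~\eqref{eq:cauchy}.

	\emph{Step 3: The recursion.}
	Take a function $\rho \ge 0$ in $C_c^\infty(0,\eta)$ with integral $1$, and set
	\begin{align*}
		C := \int_0^\eta \rho(h) T(\tau+h) \dd h \qquad \text{and} \qquad N := T(\tau) - C.
	\end{align*}
	Then $\norm{N} \le \frac12$ by~\eqref{eq:small}.
	Moreover, $C$ maps $X$ into $\dom(A^2)$, so the operator $D := (\mu - A)^2 C$ is bounded by the closed graph theorem.
	We have $T(\tau) = N + \Res(\mu,A)^2 D$, and thus
	\begin{align*}
		E(t+\tau) = E(t) N + E(t) \Res(\mu,A)^2 D + \big( E(t+\tau) - E(t) T(\tau) \big).
	\end{align*}
	By Steps~1 and~2 there is a constant $K$ such that
	\begin{align*}
		\norm{E(t+\tau)} \le \tfrac12 \norm{E(t)} + K \qquad \text{for all } t \ge 0.
	\end{align*}
	On $[0,\tau]$ the function $E$ is bounded, say by $K_0$.
	Induction over the intervals $[n\tau,(n+1)\tau]$ now shows that $\norm{E(t)} \le \max\{K_0, 2K\}$ for all $t \ge 0$.
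\end{proof}

Batty's problem is now settled by a rescaling.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
	Suppose that $F$ is norm continuous on $(0,\infty)$ and that $\norm{T(t) - F(t)} \le K e^{\omega t}$ for all $t > 0$.
	Then $\delta_T(t) \le 2K e^{\omega t}$ for all $t > 0$.
	This gives the known inequality $\wcrit(T) \le \zeta(T)$.

	Conversely, let $\omega > \wcrit(T)$ and put $T_\omega(t) := e^{-\omega t} T(t)$.
	Then $\delta_{T_\omega}(t) = e^{-\omega t} \delta_T(t) \to 0$ as $t \to \infty$, so $T_\omega$ satisfies~\eqref{eq:small} for some $\tau, \eta > 0$.
	Apply Lemma~\ref{lem:expansion} to $T_\omega$, whose generator is $A - \omega$.
	After multiplying by $e^{\omega t}$ and translating the path by $\omega$, we obtain the estimate in the theorem.
	The integral in this estimate is an entire function of exponential type in $t$.
	Hence $\zeta(T) \le \omega$.
\end{proof}

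For Theorem~\ref{thm:criterion} we still need a converse to Lemma~\ref{lem:gap}(a).
We shall show that $\sigma(\hat T_J)$ contains full circles whose radii are determined by $\wcrit(T)$.
To this end let $T(t)$ act componentwise on $\ell^\infty(\bbN;X)$, and consider the seminorm
\begin{align*}
	p(x) := \limsup_{h \downarrow 0} \norm{T(h)x - x}_\infty
\end{align*}
on this space.
Its kernel is invariant, so $T(t)$ induces an operator $\tilde T(t)$ on $Z := \ell^\infty(\bbN;X)/\ker p$.
Nagel and Poland \cite{NP} introduced $\wcrit(T)$ as the growth bound of $\tilde T$, and the following lemma is essentially theirs.
We give the argument because we need the particular norm $p$.

\begin{lemma}
	\label{lem:quotient}
	The space $(Z,p)$ is a Banach space.
	If $\wcrit(T) > -\infty$, then $Z \ne \{0\}$, and $\tilde T(\tau)$ has spectral radius $e^{\tau \wcrit(T)}$ for every $\tau > 0$.
\end{lemma}

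\begin{proof}
	Let $M := 1 + \sup_{0 \le s \le 1} \norm{T(s)}$.
	Since $p \le M \norm{\,\cdot\,}_\infty$, the kernel of $p$ is closed and $p(x) \le M \dist(x,\ker p)$.
	The averages $G_\varepsilon := \frac1\varepsilon \int_0^\varepsilon T(s) \dd s$ satisfy $\norm{(T(h) - 1) G_\varepsilon} \to 0$ as $h \downarrow 0$, so $G_\varepsilon x \in \ker p$ for every $x \in \ell^\infty(\bbN;X)$.
	Moreover,
	\begin{align*}
		\norm{x - G_\varepsilon x}_\infty \le \sup_{0 \le s \le \varepsilon} \norm{T(s)x - x}_\infty.
	\end{align*}
	Letting $\varepsilon \downarrow 0$ we get $\dist(x,\ker p) \le p(x)$.
	Thus $p$ is equivalent to the quotient norm.

	For $t > 0$ and $y \in \ker p$ we have $p(T(t)x) = p(T(t)(x-y)) \le \delta_T(t) \norm{x-y}_\infty$.
	Taking the infimum over $y$ gives $p(T(t)x) \le \delta_T(t) p(x)$.
	On the other hand, choose $h_n \downarrow 0$ and unit vectors $x_n \in X$ with $\norm{T(t+h_n)x_n - T(t)x_n} \to \delta_T(t)$.
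	The sequence $x = (x_n)$ satisfies $p(x) \le M$ and $p(T(t)x) \ge \delta_T(t)$.
	Altogether,
	\begin{align*}
		\|\tilde T(t)\| \le \delta_T(t) \le M \|\tilde T(t)\|.
	\end{align*}
	Since $\delta_T(n\tau + s) \le \norm{T(s)} \delta_T(n\tau)$ for $s \in [0,\tau]$, the remaining assertions follow from the spectral radius formula.
\end{proof}

\begin{lemma}
	\label{lem:circle}
	Suppose that $\omega := \wcrit(T) > -\infty$.
	Let $\tau > 0$ and let $w \in \bbC$ have modulus $e^{\omega\tau}$.
	Then for every $\varepsilon > 0$ there are a time $t \in [\tau,\tau+\varepsilon]$ and a unit vector $x \in X$ such that $\norm{T(t)x - wx} < \varepsilon$.

	In particular, $e^{\omega\tau} \bbT \subseteq \sigma(\hat T_J)$ for every time interval $J$ with left endpoint $\tau$.
\end{lemma}

\begin{proof}
	\emph{Step 1: Rapidly oscillating approximate eigenvectors.}
	By Lemma~\ref{lem:quotient}, the operator $\tilde T(\tau)$ has an approximate eigenvalue $z$ of modulus $e^{\omega\tau}$.
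	So for each $n \in \bbN$ there is $x^{(n)} \in \ell^\infty(\bbN;X)$ with $p(x^{(n)}) = 1$ and $p\big((T(\tau) - z) x^{(n)}\big) < 1/n$.
	Choose $\varepsilon_n \in (0,1]$ such that
	\begin{align*}
		\big\|(T(h)-1) x^{(n)}\big\|_\infty \le 2
		\qquad \text{and} \qquad
		\big\|(T(h)-1)(T(\tau)-z) x^{(n)}\big\|_\infty \le \tfrac1n
	\end{align*}
	for all $h \in (0,\varepsilon_n]$.
	As $p(x^{(n)}) = 1$, we can find $h_n \in (0,\varepsilon_n/n]$ and a component $u_n \in X$ of $x^{(n)}$ such that $y_n := (T(h_n) - 1) u_n$ has norm at least $\frac12$.
	Then $h_n \to 0$, $\norm{y_n} \le 2$, and $\norm{(T(\tau) - z) y_n} \le 1/n$.
	Furthermore,
	\begin{align}
		\label{eq:sums}
		\Big\| \sum_{j=0}^{m-1} T(j h_n) y_n \Big\| = \norm{(T(m h_n) - 1) u_n} \le 2
		\qquad \text{for } 1 \le m \le n.
	\end{align}

	\emph{Step 2: Multiplication operators on an eigenspace.}
	Consider the Banach space $\ell^\infty(\bbN;X)/c_0(\bbN;X)$, whose norm is $\limsup_n \norm{v_n}$.
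	Every bounded and eventually non-negative real sequence $\mathbf t = (t_n)$ defines an operator $U(\mathbf t)$ on this space, which multiplies the $n$-th component by $T(t_n)$ for large $n$.
	We have $U(\mathbf s + \mathbf t) = U(\mathbf s) U(\mathbf t)$.
	Regard $\tau$ as a constant sequence.
	The closed subspace $Y := \ker(U(\tau) - z)$ is invariant under all $U(\mathbf t)$.
	By Step~1 it contains the class $y \ne 0$ of $(y_n)$.

	For a null sequence $\mathbf k$ in $[0,\infty)$, let $U_{\mathbf k}$ be the restriction of $U(\mathbf k)$ to $Y$.
	It is invertible, its inverse being the restriction of $z^{-1} U(\tau - \mathbf k)$.
	With $M_\tau := \sup_{0 \le s \le \tau} \norm{T(s)}$ we therefore have
	\begin{align*}
		\norm{U_{\mathbf k}} \le M_\tau \qquad \text{and} \qquad \norm{U_{\mathbf k}^{-1}} \le M_\tau/\modulus{z}.
	\end{align*}
	These bounds do not depend on $\mathbf k$, and $U_{\mathbf k}^m = U_{m\mathbf k}$ for $m \in \bbN$.
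	So all integer powers of $U_{\mathbf k}$ are uniformly bounded.
	In particular $\sigma(U_{\mathbf k})$ is contained in $\bbT$, and hence consists of approximate eigenvalues.

	\emph{Step 3: The union of the spectra $\sigma(U_{\mathbf k})$ is dense in $\bbT$.}
	Let $\mathbf h = (h_n)$.
	By~\eqref{eq:sums}, the sums $\sum_{j=0}^{m-1} U_{\mathbf h}^j y$ remain bounded as $m \to \infty$, so $U_{\mathbf h} y \ne y$.
	Proposition~\ref{prop:gelfand} thus yields a number $\xi \ne 1$ in $\sigma(U_{\mathbf h})$.
	Let $l \in \bbN$ and $m := l!$.
	Since $U_{\mathbf h/m}^m = U_{\mathbf h}$, there is $\xi_l \in \sigma(U_{\mathbf h/m})$ with $\xi_l^m = \xi \ne 1$.
	So $\xi_l$ is not a root of unity of order at most $l$, and its positive powers meet every closed arc of length $2\pi/l$.
	As $\xi_l^j \in \sigma(U_{j\mathbf h/m})$ for all $j \in \bbN$, the density follows.

	\emph{Step 4: Conclusion.}
	Given $\varepsilon > 0$, Step~3 provides $\mathbf k$ and $\xi' \in \sigma(U_{\mathbf k})$ with $\modulus{z\xi' - w} < \varepsilon/2$.
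	On $Y$ we have $U(\tau + \mathbf k) = z U_{\mathbf k}$.
	Hence there is a unit vector $v \in Y$ with $\norm{U(\tau + \mathbf k) v - wv} < \varepsilon$.
	If $(v_n)$ represents $v$, then for a suitable $n$ we have $k_n \le \varepsilon$ and
	\begin{align*}
		\norm{T(\tau + k_n) v_n - w v_n} < \varepsilon \norm{v_n}.
	\end{align*}
	This proves the first assertion.
	The second one follows from Proposition~\ref{prop:multiplication} by letting $\varepsilon \downarrow 0$.
\end{proof}

Baire's theorem carries these circles over to the individual semigroup operators.
On Hilbert spaces, circles in the spectrum of $T(t)$ were studied by Herbst \cite{Herbst}.

\begin{corollary}
	\label{cor:generic}
	If $\omega := \wcrit(T) > -\infty$, then $e^{\omega t} \bbT \subseteq \sigma(T(t))$ for all $t > 0$ outside a meagre set.
\end{corollary}

\begin{proof}
	For a root of unity $\xi$ and $m \in \bbN$, consider the set
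	\begin{align*}
		D_{\xi,m} := \Big\{ t > 0 : \ \norm{T(t)x - \xi e^{\omega t} x} \ge \tfrac1m \norm{x} \text{ for all } x \in X \Big\}.
	\end{align*}
	It is closed in $(0,\infty)$ by strong continuity.
	It has no interior point $\tau$, as one sees by applying Lemma~\ref{lem:circle} with $w = \xi e^{\omega\tau}$ and small $\varepsilon$.
	So the union of these countably many sets is meagre.
	For $t$ outside this union, the closed set $\sigma(T(t))$ contains $\xi e^{\omega t}$ for every root of unity $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
	``(i) $\Leftrightarrow$ (ii)''
	This is part of Theorem~\ref{thm:equality}.

	``(ii) $\Rightarrow$ (iii)''
	Condition~(ii) implies~\eqref{eq:small}, so Lemma~\ref{lem:gap}(a) applies.

	``(iii) $\Rightarrow$ (iv)''
	By Proposition~\ref{prop:multiplication}, the spectrum of $T(t)$ is disjoint from $(-\infty,-1]$ for every $t \in J$.
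	The interval $J$ is non-meagre by Baire's theorem.

	``(iv) $\Rightarrow$ (ii)''
	If $\wcrit(T) \ge 0$, then the set in~(iv) is meagre by Corollary~\ref{cor:generic}.
\end{proof}

With condition~(iii) at hand, the domination argument from \cite{Glueck} applies to the non-analytic growth bound.

\begin{corollary}
	\label{cor:domination}
	Let $T$ be a bounded positive $C_0$-semigroup on a complex Banach lattice $X$ with $\zeta(T) < 0$.
	Then every positive $C_0$-semigroup $S$ with $S(t) \le T(t)$ for all $t \ge 0$ also satisfies $\zeta(S) < 0$.
\end{corollary}

\begin{proof}
	Choose $J$ as in Theorem~\ref{thm:criterion}(iii).
	On the Banach lattice $\ell^\infty(J;X)$ we have $0 \le \hat S_J \le \hat T_J$, and both operators are power bounded.
	So $\sigma(\hat S_J)$ lies in the closed unit disk, and by Proposition~\ref{prop:rw} it does not contain $-1$.
	Thus $S$ satisfies condition~(iii) as well.
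\end{proof}

\begin{remark}
	If $T$ is bounded, then $\zeta(T) \le 0$.
	Theorem~\ref{thm:criterion} and Lemma~\ref{lem:circle} then show that $\zeta(T) < 0$ if and only if $\bbT \not\subseteq \sigma(\hat T_J)$ for some time interval $J$.
	This is the criterion for analyticity from \cite{Glueck}, with $J$ in place of $(0,t_0]$.

	Theorem~\ref{thm:equality} also joins two bodies of results.
	The descriptions of $\zeta(T)$ by Fourier multipliers and by inhomogeneous Cauchy problems in \cite{BS} now describe $\wcrit(T)$.
	Conversely, Lemma~\ref{lem:quotient} now identifies $\zeta(T)$ as the growth bound of the quotient semigroup from \cite{NP}.
\end{remark}

The remaining examples mark the limits of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:domination}.

\begin{examples}
	\label{exas:criterion}
	Two natural weakenings of the conditions in Theorem~\ref{thm:criterion} do not imply $\zeta(T) < 0$.
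	\begin{enumerate}[label=(\alph*)]
		\item\label{itm:gvw}
		\emph{A resolvent bound for the generator does not suffice:}
		We use the example of Greiner, Voigt and Wolff \cite{GVW}.
		Let $X$ consist of all $f \in C_0([0,\infty))$ for which
		\begin{align*}
			\norm{f} := \norm{f}_\infty + \int_0^\infty \modulus{f(s)} e^s \dd s
		\end{align*}
		is finite, and let $T$ be the left shift semigroup, which is contractive on $X$.
		For $\re\lambda > 0$ we have $\modulus{(\Res(\lambda,A)f)(s)} \le \int_s^\infty \modulus{f(u)} \dd u$, and hence $\norm{\Res(\lambda,A)} \le 2$.
		By the Neumann series, the resolvent is even bounded on $\{\re\lambda \ge -\frac14\}$.
		Testing with narrow peaks at the point $t$ shows that $\delta_T(t) \ge 1$ for all $t > 0$, so $\zeta(T) = 0$.
		Thus the semigroup $(e^{t/4} T(t))_{t \ge 0}$ has non-analytic growth bound $\frac14$, although the resolvent of its generator is bounded on the closed right half plane.

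		\item
		\emph{A dense set of times does not suffice:}
		The rotation semigroup $T$ on $L^2(\bbR/\bbZ)$ satisfies $\delta_T(t) = 2$ for all $t > 0$, so $\zeta(T) = 0$.
		Yet $\sigma(T(t))$ is finite for every rational $t$.
	\end{enumerate}
\end{examples}

\begin{example}
	\label{exa:renewal}
	There are bounded positive semigroups $S \le T$ on an $L^1$-space such that $\zeta(S) > \zeta(T) = -\infty$.

	Let $k \colon [0,1] \to [0,1]$ be continuous.
	For $f \in L^1(0,1)$, let $v$ be the unique locally integrable solution of the renewal equation
	\begin{align*}
		v(t) = \int_0^1 k(a) v(t-a) \dd a \quad (t \ge 0), \qquad v(-a) = f(a) \quad (0 < a < 1).
	\end{align*}
	Then $(S_k(t) f)(a) := v(t-a)$ defines a $C_0$-semigroup on $L^1(0,1)$.
	Solving the equation by iteration shows that $S_k$ is positive and increases with $k$.

	For the constant function $k = 1$, Gronwall's lemma gives $\modulus{v} \le e \norm{f}_1$ on $[0,1]$.
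	This bound persists on $[0,\infty)$, since $v(t)$ is the mean of $v$ over $[t-1,t]$.
	For $t \ge 1$ we also have $v'(t) = v(t) - v(t-1)$.
	So $S_1$ is bounded, and it is norm continuous on $[2,\infty)$.

	On $\ell^1(\bbN; L^1(0,1))$, let $T$ be the direct sum of copies of $S_1$.
	Let $S$ be the direct sum of the semigroups $S_{k_n}$, where $k_n(a) := \cos^2(\pi n a)$.
	Then $0 \le S(t) \le T(t)$ for all $t \ge 0$, and $\zeta(T) = -\infty$ by Theorem~\ref{thm:equality}.

	If $\int_0^1 k_n(a) e^{-\lambda a} \dd a = 1$, then $f(a) = e^{-\lambda a}$ satisfies $S_{k_n}(t) f = e^{\lambda t} f$.
	As $n \to \infty$,
	\begin{align*}
		\int_0^1 k_n(a) e^{-(\mu + 2\pi\iu n) a} \dd a \to \frac14 \int_0^1 e^{-\mu a} \dd a
	\end{align*}
	locally uniformly in $\mu \in \bbC$, and the limit equals $1$ at some $\mu_0 < 0$.
	By Hurwitz's theorem, the generator of $S$ has eigenvalues $\lambda_n = \mu_0 + 2\pi\iu n + o(1)$.
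	For $h_n := 1/(2n)$ we have $e^{\lambda_n h_n} \to -1$.
	Hence $\delta_S(t) \ge 2 e^{\mu_0 t}$ for all $t > 0$, and so $\zeta(S) \ge \mu_0$.

	In particular, eventual norm continuity is not inherited under domination.
	Multiplying both semigroups by $e^{\omega t}$ with $\omega > -\mu_0$ shows that the boundedness assumption in Corollary~\ref{cor:domination} cannot be dropped.
\end{example}

\end{document}
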